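\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title{A Short Proof of Uniform Moment Bounds for Generalized Jackson Networks in Multi-scale Heavy Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of \citet{GuanChenDai2024} that the scaled steady-state queue lengths of a generalized Jackson network (GJN) have uniformly bounded moments in multi-scale heavy traffic. We show that a weighted maximum of workloads satisfies a Lindley-type inequality on every sample path. The moment bound then follows from Minkowski's inequality, with no induction on stations or moments and no Palm calculus. The proof covers every real order $M\ge1$ and every station, whereas the original theorem requires the station index to be at most $M$.
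\end{abstract}

\section{Introduction}

A generalized Jackson network (GJN) is a network of the type studied by \citet{Jack1957} in which interarrival and service times need not be exponential. Its stationary distribution is rarely explicit, so it is usually studied in heavy traffic. When all stations approach full load at a common rate, \citet{GamaZeev2006} and \citet{BudhLee2009} showed that the scaled stationary distribution converges to that of a reflecting Brownian motion. \citet{DaiGlynXu2023} considered multi-scale heavy traffic, in which station $j$ has spare capacity $r^j$ and $r\downarrow0$, and obtained a product-form limit. Their proof depends on the moment bounds of \citet{GuanChenDai2024}.

In this paper, we give a simpler proof of these bounds. Let $Z_k^{(r)}$ be the steady-state queue length at station $k$ in the $r$th network. We prove that if the interarrival and service times have finite moments of order $M+1$, then
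\begin{equation}\label{eq:intro}
\sup_{r\in(0,1)}\E\Big[\big(r^kZ_k^{(r)}\big)^M\Big]<\infty\qquad\text{for every station }k.
\end{equation}
Here $M\ge1$ is any real number. \citet{GuanChenDai2024} obtain this bound for small $r$ and $k\le M$, so in a network of $J$ stations they need $J+1$ moments to reach the last one. By \eqref{eq:intro}, two moments already make all the scaled queue lengths tight.

The original proof uses the basic adjoint relationship of \citet{BravDaiMiya2017,BravDaiMiya2024}. Its main test function for station $k$ is built from a power of one linear workload. This produces a boundary term when station $k$ is empty, along with Palm expectations and mixed moments of queue lengths and residual times. These terms are controlled by a double induction, over stations and moment orders, on four statements. Each statement has its own test function, which must then be truncated.

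We use instead a weighted \emph{maximum} of the workloads of stations $1,\dots,k$. A positive maximum is never attained at an empty station, so no boundary term appears. Over a time window of length of order $r^{-2k}$, the maximum is dominated by one step of the single-server recursion of \citet{Lind1952}, and that recursion is easy to estimate.

Several ingredients come from earlier work. Treating the stations beyond $k$ as permanently busy sources, and correcting a workload by a residual service time, are ideas present in the test function of \citet{GuanChenDai2024}. The first goes back to the bottleneck analysis of \citet{ChenMand1991}. Maxima of linear workloads that avoid empty stations are familiar in fluid stability theory \citep{DaiWeis1996}. Our sample-path estimate is a variant of the contraction argument of \citet{HarrReim1981}. In the single-scale regime, \citet{GamaZeev2006} and \citet{BudhLee2009} combine reflection estimates with a drift over diffusion-scale windows, and \citet{Puha2025} derives tightness from a pathwise workload bound. Passing from $M+1$ moments of the input to $M$ moments of the queue is classical \citep{KiefWolf1956,DaiMeyn1995}. Our contribution is to combine these ideas into one inequality, Proposition~\ref{prop:lindley}, that has the correct scale for each station.

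Section~\ref{sec:setting} describes the model and states the result. Section~\ref{sec:sketch} recalls the two standard facts that we use and introduces the Lyapunov function. Section~\ref{sec:proof} contains the proofs.

\section{Problem Setting and Main Results}\label{sec:setting}

\subsection{The Network and Multi-Scale Heavy Traffic}

The model and its notation are those of \citet{GuanChenDai2024}. We write $x^+=\max(x,0)$, $x\wedge y=\min(x,y)$ and $\norm{\xi}_p=(\E|\xi|^p)^{1/p}$. Vectors are columns, a prime denotes transposition, $\one$ is a vector of ones, and vector inequalities are entrywise.

Each station in $\J=\{1,\dots,J\}$ has one first-come-first-serve server and an infinite buffer. The network is driven by $3J$ mutually independent i.i.d.\ sequences, called the \emph{primitives}:
\[
\{T_{e,j}(n)\}_{n\ge1},\qquad\{T_{s,j}(n)\}_{n\ge1},\qquad\{\phi_j(n)\}_{n\ge1},\qquad j\in\J.
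\]
The \emph{unitized times} $T_{e,j}(n)$ and $T_{s,j}(n)$ are nonnegative with mean one. At station $j$, the gap following the $n$th external arrival is $T_{e,j}(n)/\alpha_j$, and the $n$th service lasts $T_{s,j}(n)/\mu_j$. If $\alpha_j=0$, the station has no external arrivals. The routing vector $\phi_j(n)$ is the $\ell$th unit vector if the $n$th job served at $j$ moves to station $\ell$, which happens with probability $P_{j\ell}$. It is zero if the job leaves. The network is open, meaning that $\sum_{n\ge0}P^n$ converges.

\paragraph{Markov process.} Let $Z_j(t)$ count the jobs at station $j$ at time $t$. Let $R_{e,j}(t)$ and $R_{s,j}(t)$ be the residual interarrival and service times there. At an empty station, $R_{s,j}(t)$ stores the length of the next service. The process $X(t)=(Z(t),R_e(t),R_s(t))$ is Markov and is taken to be right-continuous.

\paragraph{Traffic equation.} The total arrival rates $\lambda$ are determined by
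\begin{equation}\label{eq:traffic}
\lambda=\alpha+P'\lambda .
\end{equation}

\paragraph{Multi-scale heavy traffic.} We consider networks indexed by $r\in(0,1)$ that differ only in their service rates $\mu^{(r)}$. The following two assumptions are in force throughout.

\begin{assumption}[Multi-scale heavy traffic]\label{ass:scale}
$\mu_j^{(r)}=\lambda_j+r^j$ for all $j\in\J$ and $r\in(0,1)$.
\end{assumption}

\begin{assumption}[Stability]\label{ass:stable}
For every $r\in(0,1)$, the process $X^{(r)}$ is positive Harris recurrent, with unique stationary distribution $\pi^{(r)}$.
\end{assumption}

We write $\E_\pi$ for expectation under $\pi^{(r)}$, and we drop the superscript $(r)$ in the proofs.

\subsection{Main Results: Moment Bounds at Every Station}

Define the following quantities, which depend only on $P$:
\begin{equation}\label{eq:a}
a=(I-P')^{-1}\one\ge\one,\qquad\bar a=\max_{j\in\J}a_j,\qquad r_0=\frac1{2\bar a}.
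\end{equation}

\begin{theorem}\label{thm:main}
Let $M\ge1$ be a real number and let $k\in\J$. Suppose that
\begin{equation}\label{eq:moments}
\E\big[T_{e,j}(1)^{M+1}\big]<\infty\ \text{ for }j\le k,\qquad
\E\big[T_{s,j}(1)^{M+1}\big]<\infty\ \text{ for }j\in\J.
\end{equation}
Then there is a constant $C_k<\infty$ such that
\[
\E_\pi\Big[\big(r^kZ_k^{(r)}\big)^M\Big]\le C_k\qquad\text{for all }r\in(0,r_0).
\]
\end{theorem}

Theorem~1 of \citet{GuanChenDai2024} is the case in which $M$ is an integer and $k\le M\wedge J$. Its hypothesis is \eqref{eq:moments} with $M\wedge J$ in place of $k$, and so implies ours. Their non-integer extension, Theorem~2, follows by using the order $M+\varepsilon$ and Jensen's inequality. Their threshold $r_0$ is a different function of $P$. This is immaterial, since Section~\ref{sec:allr} extends the bound to all $r\in(0,1)$ under the same hypothesis.

\section{Sketch of Proof}\label{sec:sketch}

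\subsection{Two Standard Tools}

The first tool is the Burkholder--Rosenthal inequality \citep[Theorem~21.1]{Burk1973}. For $p\ge2$ there is a constant $K_p$ such that every martingale difference sequence $(d_l,\mathcal G_l)$ satisfies
\begin{equation}\label{eq:burk}
\E\sup_n\Big|\sum_{l\le n}d_l\Big|^p\le K_p\,\E\bigg[\Big(\sum_l\E[d_l^2\mid\mathcal G_{l-1}]\Big)^{p/2}+\sum_l|d_l|^p\bigg].
\end{equation}
The second is the ergodic theorem for positive Harris recurrent processes (\citealp{AzemKaplRevu1967}; see also \citealp{Dai1995}). For every initial distribution and every bounded measurable $f$,
\begin{equation}\label{eq:ergodic}
\lim_{L\to\infty}\frac1L\int_0^L\E f(X(t))\,dt=\E_\pi f(X).
\end{equation}

In view of \eqref{eq:ergodic}, we may choose the initial state. From now on the network starts empty, with $R_{s,j}(0)=T_{s,j}(1)/\mu_j$, and each external stream has its first arrival at time $1$.

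\subsection{The Lyapunov Function and Outline of the Proof}

Fix $k$ and $M$ satisfying \eqref{eq:moments}, and put $p=M+1\ge2$. Let $Q$ be the upper left $k\times k$ block of $P'$, and let
\[
G=(I-Q)^{-1}=\sum_{n\ge0}Q^n .
\]
The entries of $G$ are nonnegative and at least those of $I$. In formulas involving $Q$ or $G$, vectors are restricted to their first $k$ coordinates.

If the stations beyond $k$ never idled, then jobs would enter station $j\le k$ from outside $\{1,\dots,k\}$ at rate
\[
\gamma_j=\alpha_j+\sum_{i>k}\mu_iP_{ij}.
\]
The next lemma shows that even then, each of the first $k$ stations would have spare capacity at least $\delta=r^k/2$.

\begin{lemma}\label{lem:slack}
We have $Qa\le a-\one$ and $G\one\le a$. If $r<r_0$, then also
\begin{equation}\label{eq:slack}
G\gamma\le\mu-\delta\one .
\end{equation}
\end{lemma}

\begin{proof}
Put $q_j=\sum_{i>k}P_{ij}$. Since $a=\one+P'a$ and $a\ge\one$, we have $(I-Q)a\ge\one+q$. Hence $Qa\le a-\one$ and $G\one+Gq\le a$. By \eqref{eq:traffic} and Assumption~\ref{ass:scale}, $\gamma\le(I-Q)\lambda+r^{k+1}q$. Therefore, for $j\le k$ and $r<r_0$,
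\[
(G\gamma)_j\le\lambda_j+r^{k+1}\bar a\le\lambda_j+r^k/2\le\mu_j-r^k/2.\qedhere
\]
\end{proof}

\paragraph{Lyapunov function.} For $j\le k$, let $S_j(t)=\mu_jR_{s,j}(t)$ if $Z_j(t)>0$, and let $S_j(t)=0$ otherwise. Define
\begin{equation}\label{eq:W}
V(t)=GZ(t)+S(t),\qquad W(t)=\max_{j\le k}\frac{V_j(t)}{a_j}.
\end{equation}
The term $(GZ(t))_j$ is the expected number of services that the jobs now at stations $1,\dots,k$ will complete at $j$ before they first leave this group. Clearly $W(0)=0$ and $Z_j(t)\le\bar aW(t)$ for $j\le k$.

If station $j$ is empty at time $t$, the identity $G=I+QG$ and Lemma~\ref{lem:slack} give
\begin{equation}\label{eq:empty}
V_j(t)=(QGZ(t))_j\le(Qa)_jW(t)\le(a_j-1)W(t).
\end{equation}
So when $W(t)>0$, the maximum in \eqref{eq:W} is attained only at busy stations. At a busy station, \eqref{eq:slack} makes $V_j$ decrease at rate at least $\delta$, up to random fluctuations. The following proposition makes this precise.

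\begin{proposition}[Lindley inequality]\label{prop:lindley}
There is a constant $c\ge1$ with the following property. For all $r\in(0,r_0)$, $t_0\ge0$ and $h\ge1$, there is a random variable $\xi\ge0$, independent of $W(t_0)$, such that $\norm{\xi}_p\le c\sqrt h$ and
\begin{equation}\label{eq:lindley}
W(t)\le\Big(W(t_0)-\frac{\delta}{\bar a}(t-t_0)\Big)^++\xi,\qquad t_0\le t\le t_0+h.
\end{equation}
\end{proposition}

\paragraph{From the inequality to the theorem.} For $h$ a large multiple of $\delta^{-2}$, the drift $\delta h/\bar a$ exceeds the noise $c\sqrt h$, and both are of order $1/\delta$. A bound on the $p$th moment of the noise then bounds the $(p-1)$th moment of $\delta W$ on average over time.

\section{Proof Details}\label{sec:proof}

Section~\ref{sec:noise} bounds the fluctuations of the primitives in one window. Section~\ref{sec:lindley} proves Proposition~\ref{prop:lindley}, and Section~\ref{sec:final} deduces Theorem~\ref{thm:main}. Section~\ref{sec:allr} removes the restriction $r<r_0$.

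\subsection{Fluctuations in One Window}\label{sec:noise}

Fix $t_0\ge0$ and $h\ge1$. For an interval $(s,t]$ with $t_0\le s\le t\le t_0+h$, let $A_j$, $D_j$ and $Y_j$ be the number of external arrivals, the number of service completions and the idle time at station $j$ during $(s,t]$. Let $\Phi_{ij}$ be the number of jobs routed from $i$ to $j$ during $(s,t]$.

\begin{lemma}\label{lem:noise}
There is a random variable $\eta\ge1$, independent of $W(t_0)$, such that for all these intervals, all $i\in\J$ and all $j\le k$,
\begin{gather}
A_j\le\alpha_j(t-s)+\eta,\qquad D_i\le\mu_i(t-s)+\eta,\qquad\Phi_{ij}\le P_{ij}D_i+\eta,\label{eq:counts}\\
S_j(t)-S_j(s)\le D_j-\mu_j(t-s)+\mu_jY_j+\eta.\label{eq:residual}
\end{gather}
Moreover, $\norm{\eta}_p\le c_0\sqrt h$, where $c_0$ does not depend on $r\in(0,1)$, $t_0$ or $h$.
\end{lemma}

\begin{proof}
The network reads each primitive sequence in order. It reads a time when the corresponding gap or service begins, and a routing vector when the job completes service. Call the terms unread at time $t_0$ \emph{fresh}, and renumber them from $1$. The event that given numbers of terms have been read by $t_0$ is determined by those terms. So is the value of $W(t_0)$ on that event, because $S_j$ ignores the service time stored at an empty station. Hence the fresh sequences are independent of $W(t_0)$ and have the same joint law as the original ones.

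Let $\bar\mu=1+\max_j\lambda_j$, which exceeds every $\alpha_j$ and $\mu_j$. Call an index $l$ \emph{long} if all $2J$ fresh unitized times with index $l$ are at least $1$. This has positive probability, since these times are independent with mean one. Let $\nu$ be the $(\lfloor\bar\mu h\rfloor+1)$th long index. The first $\nu$ fresh gaps or services of any one sequence last longer than $h$ in total. So at most $\nu$ of them begin in the window, and at most $\nu-1$ of them end in it. Allowing for a service in progress at $t_0$, we see that at most $\nu$ fresh terms of each primitive sequence are read by time $t_0+h$. Define
\begin{equation}\label{eq:eta}
\eta=1+\max_\zeta\ \max_{0\le m\le n\le\nu}\Big|\sum_{l=m+1}^n\big(\zeta(l)-\E\zeta(l)\big)\Big|,
\end{equation}
where $\zeta$ ranges over the fresh interarrival sequences of stations $1,\dots,k$, all fresh service sequences, and all coordinates of the fresh routing sequences.

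If $A_j\ge1$, the gaps between these arrivals correspond to $A_j-1$ consecutive fresh unitized times. Their sum is at most $\alpha_j(t-s)$ and, by \eqref{eq:eta}, at least $(A_j-1)-(\eta-1)$. This proves the first inequality in \eqref{eq:counts}. The second follows in the same way from the last $D_i-1$ services completed in $(s,t]$. The third is immediate from \eqref{eq:eta}. Finally, $S_j(t)-S_j(s)$ equals the sum of the unitized service times begun at $j$ in $(s,t]$, minus $\mu_j(t-s-Y_j)$. At most $D_j+1$ services begin there, so this sum is at most $D_j+\eta$. This proves \eqref{eq:residual}.

It remains to bound $\eta$. Let $\mathcal G_l$ be generated by the first $l$ fresh terms of all sequences. Then $\nu$ is a stopping time. It is also a sum of $\lfloor\bar\mu h\rfloor+1$ geometric variables with a fixed parameter, so Minkowski's inequality gives $\E\nu\le\E\nu^{p/2}\le Ch^{p/2}$. Apply \eqref{eq:burk} to $d_l=1_{\{\nu\ge l\}}(\zeta(l)-\E\zeta(l))$. By \eqref{eq:moments}, its right side equals
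\[
K_p\Big((\operatorname{Var}\zeta(1))^{p/2}\,\E\nu^{p/2}+\E|\zeta(1)-\E\zeta(1)|^p\,\E\nu\Big)\le C'h^{p/2},
\]
where $C$ and $C'$ do not depend on $r$, $t_0$ or $h$. Each sum in \eqref{eq:eta} is a difference of two partial sums of the $d_l$, and there are finitely many $\zeta$. Hence $\norm{\eta}_p\le c_0\sqrt h$.
\end{proof}

\subsection{Proof of the Lindley Inequality}\label{sec:lindley}

Take $\xi=(2J\bar a+2)\eta$ and $c=(2J\bar a+2)c_0$. Since $\eta\ge1$, we have $c\ge1$. Only \eqref{eq:lindley} remains to be proved.

For $j\le k$, flow balance gives $Z_j(t)-Z_j(s)=A_j+\sum_{i\in\J}\Phi_{ij}-D_j$. Apply \eqref{eq:counts} to $A_j$, to every $\Phi_{ij}$, and then to $D_i$ for $i>k$. This yields
\[
Z(t)-Z(s)\le\gamma(t-s)-(I-Q)D+2J\eta\one .
\]
Multiply by the nonnegative matrix $G$, use Lemma~\ref{lem:slack}, and add \eqref{eq:residual}. The departures cancel, leaving
\begin{equation}\label{eq:incr}
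V_j(t)\le V_j(s)-\delta(t-s)+\xi\qquad\text{whenever }\mu_jY_j\le1.
\end{equation}

Now put
\[
g(t)=\Big(W(t_0)-\frac\delta{\bar a}(t-t_0)\Big)^+,\qquad
\Delta=\sup_{t_0\le t\le t_0+h}\big(W(t)-g(t)\big).
\]
We must show that $\Delta\le\xi$. Note that $\Delta\ge0$, and that $\Delta<\infty$ because the window contains finitely many events.

Fix $j\le k$ and $t$ in the window. If station $j$ is never empty during $[t_0,t]$, take $s=t_0$. Otherwise take a time $s\in[t_0,t]$ at which it is empty, within $1/\mu_j$ of the supremum of such times. In both cases $\mu_jY_j\le1$ and
\[
V_j(s)\le a_jg(s)+(a_j-1)\Delta .
\]
In the first case this holds because $g(t_0)=W(t_0)$, and in the second it follows from \eqref{eq:empty}. Since $a_j(g(s)-g(t))\le\delta(t-s)$, inequality \eqref{eq:incr} gives $V_j(t)\le a_jg(t)+(a_j-1)\Delta+\xi$, that is,
\[
\frac{V_j(t)}{a_j}-g(t)\le\Delta-\frac{\Delta-\xi}{a_j}.
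\]
If $\Delta>\xi$, taking the supremum over $j$ and $t$ would give $\Delta\le\Delta-(\Delta-\xi)/\bar a<\Delta$. Hence $\Delta\le\xi$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:final}

Choose $h=(2c\bar a/\delta)^2\ge1$ and $b=c\sqrt h=2c^2\bar a/\delta$, so that $\delta h/\bar a=2b$. Put $U(t)=W(t)/b$. By Proposition~\ref{prop:lindley}, for every $t\ge0$,
\[
U(t+h)\le(U(t)-2)^++\xi/b,
\]
where $\xi$ is independent of $U(t)$ and $\norm{\xi/b}_p\le1$. For any number $u\ge0$, Minkowski's inequality gives
\[
\E\Big[\big((u-2)^++\xi/b\big)^p\Big]\le\big((u-2)^++1\big)^p\le u^p-u^{M}+2 .
\]
The last step uses $(u-1)^p\le(u-1)u^M$ when $u\ge2$, and $u^p-u^M\ge-1$ when $u<2$. Writing $F(t)=\E[U(t)^p]$, we obtain
\begin{equation}\label{eq:drift}
F(t+h)+\E\big[U(t)^M\big]\le F(t)+2 .
\end{equation}

Since $W(0)=0$, Proposition~\ref{prop:lindley} with $t_0=0$ shows that $F\le1$ on $[0,h]$. By \eqref{eq:drift}, $F$ is then bounded on bounded intervals. Integrating \eqref{eq:drift} gives
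\[
\int_0^L\E\big[U(t)^M\big]\,dt\le2L+\int_0^hF(t)\,dt\le2L+h .
\]
For $j\le k$ we have $Z_j(t)\le\bar abU(t)$. Apply \eqref{eq:ergodic} to $Z_j^M\wedge n$ and let $n\to\infty$ to get
\begin{equation}\label{eq:bound}
\E_\pi\big[Z_j^M\big]\le2(\bar ab)^M=2\big(2c^2\bar a^2/\delta\big)^M,\qquad j\le k.
\end{equation}
Since $\delta=r^k/2$, the theorem holds with $C_k=2(2c\bar a)^{2M}$. \qed

\subsection{Extension to All \texorpdfstring{$r\in(0,1)$}{r in (0,1)}}\label{sec:allr}

\begin{theorem}\label{thm:allr}
Under \eqref{eq:moments}, $\sup_{r\in(0,1)}\E_\pi[(r^kZ_k^{(r)})^M]<\infty$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to treat $r\in[r_0,1)$. We repeat the argument with $J$ in place of $k$ and with $\delta=r_0^J/2$, so that $\mu\ge\lambda+2\delta\one$. Some interarrival times may lack a $p$th moment, so we cap them. Choose $\kappa\ge1$ so large that $\theta=\min_j\E[T_{e,j}(1)\wedge\kappa]\in(0,1]$ satisfies $\lambda/\theta\le\lambda+\delta\one$. In \eqref{eq:eta}, replace every unitized interarrival time by its minimum with $\kappa$.

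The moment bound for $\eta$ then holds as before. The argument for arrivals now gives $\theta(A_j-1)-(\eta-1)\le\alpha_j(t-s)$. So Lemma~\ref{lem:noise} holds for all $J$ stations, with $\alpha/\theta$ and $\eta/\theta$ in place of $\alpha$ and $\eta$. For $\gamma=\alpha/\theta$ we have $G\gamma=\lambda/\theta\le\mu-\delta\one$, which is \eqref{eq:slack}. Sections~\ref{sec:lindley} and~\ref{sec:final} used the restriction on $r$ only through \eqref{eq:slack}. They therefore give \eqref{eq:bound} for every station, with $c$ and $\delta$ independent of $r\in[r_0,1)$.
\end{proof}

\end{document}
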